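\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Pol}{{\mathcal P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Taut submanifolds are algebraic: a short proof]{A short proof that taut submanifolds are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Taut submanifold, Dupin hypersurface, semialgebraic set}
\subjclass[2020]{Primary 53C40; Secondary 14P20}

\begin{abstract}
We give a short proof of Chi's theorem that a compact taut submanifold of
Euclidean space is a connected component of an irreducible real algebraic
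variety. The proof counts the Taylor coefficients of polynomials restricted to a
taut hypersurface. It also shows that such a hypersurface of dimension $m$ has
degree at most $2^m m!$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected $C^\infty$ submanifold of $\R^n$. One calls $M$
\textit{taut} if, whenever
\[
x\mapsto |x-p|^2,\qquad p\in\R^n,
\]
is a Morse function on $M$, the number of its critical points is the sum of the
${\mathbb Z}_2$-Betti numbers of $M$.

Kuiper~\cite{Ku} asked whether such a submanifold must be algebraic. Cecil, Chi
and Jensen~\cite{CCJ}, developing a sketch of Pinkall, proved this when
$\dim(M)\leq 4$. They showed that a taut hypersurface is locally algebraic on
the open dense set $\G$ where its principal multiplicities are locally constant.
The difficulty is that $\G$ could have infinitely many components.
Chi~\cite{Chi} settled the general case by analyzing the complement of $\G$,
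using Ozawa's theorem~\cite{Oz}, induction on $n$, tangent cones of focal sets
and estimates of Hausdorff measure.

The closest work to ours is Wiesendorf's recent paper~\cite{Wi}, which obtains
algebraicity as part of a broader study of Dupin submanifolds. He bounds the
degrees of the pieces of $\G$ uniformly, by carrying out the jet propagation
of~\cite{CCJ} in semialgebraic families and eliminating quantifiers. He then
continues a polynomial equation across the complement of $\G$ by means of
resultants and a constant rank argument.

In this paper we give a shorter proof of the full theorem: every taut
submanifold of $\R^n$, of any codimension, is a connected component of an
irreducible real algebraic variety in $\R^n$. The term \textit{connected
component} has the meaning given to it by Cecil, Chi and Jensen, to whose work
Chi refers for this conclusion; it is recalled in Definition~\ref{component}.

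Our proof rests on a linear observation. Through each point of $\G$ in a taut
hypersurface of dimension $m$ pass $m$ mutually orthogonal arcs of circles or
lines. Along each arc, a polynomial of degree $d$ satisfies a linear differential
equation of order $2d+1$. Its Taylor series on the hypersurface is therefore
determined by $(2d+1)^m$ numbers. The polynomials of degree at most $d$ form a
space whose dimension grows like $d^{m+1}$, so one of them has zero Taylor
series. This count replaces the jet propagation, the elimination of quantifiers
in families, and the theorem of~\cite{CCJ} on the analyticity of $\G$. It remains
to see that one polynomial serves at all points. For this we use Wiesendorf's
device of maximizing the degree to obtain constant rank~\cite[Section 3]{Wi}, in
a form that needs neither resultants nor an estimate for the order of contact.

The use of curvature leaves and of tubes goes back to Pinkall. Bounding jets by
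principal symbols is the classical argument for linear systems of finite
type~\cite{Sp}, and the growth of the space of restricted polynomials is a
familiar test for algebraicity; see, for instance,~\cite{BLMT}.

\section{Preliminaries}

\subsection{The theorems of Pinkall and Miyaoka}

On a smooth hypersurface the number of distinct principal curvatures is bounded
and lower semicontinuous, so the set $\G$ where it is locally constant is open
and dense. Near a point of $\G$ the principal spaces form smooth integrable
distributions, whose leaves we call \textit{curvature leaves}. Tautness enters
our proof only through the following theorem of Pinkall~\cite{Pi}, whose second
part is also due to Miyaoka~\cite{Miy}.

\begin{theorem}\label{pinkall}
Let $M\subset\R^n$ be taut.\\
{\rm (a)} If $M$ has codimension at least $2$, then for small $\epsilon>0$ the
tube $M_\epsilon=\{p:\dist(p,M)=\epsilon\}$ is a taut hypersurface.\\
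{\rm (b)} If $M$ is a hypersurface, then on $\G$ each principal curvature is
constant along its curvature leaves.
\end{theorem}

The condition in (b) has the following classical
consequence~\cite[Theorems 4.5 and 4.8, pp.\ 140--147]{CR}.

\begin{corollary}\label{leaves}
Each curvature leaf in the set $\G$ of a taut hypersurface is an open subset of
a round sphere or of an affine subspace.
\end{corollary}

\subsection{Semialgebraic sets and connected components}

We use these standard facts from~\cite[Chapter 2, Section 3.3 and Proposition
8.1.8]{BCR}. Closures and connected components of semialgebraic sets are
semialgebraic, and the components are finite in number. A set defined from
semialgebraic sets by a first order formula is semialgebraic. A semialgebraic set
has the same dimension as its Zariski closure. If $V$ is an irreducible
algebraic set of dimension $m$, then $\dim(\Sing V)<m$ and $V\setminus\Sing V$
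is an $m$-manifold. A $C^\infty$ semialgebraic function on an open semialgebraic
set is real analytic.

By Hironaka's theorem~\cite{Hi}, such a $V$ has a desingularization
$\pi:V^*\rightarrow V$. Here $V^*$ is a nonsingular real algebraic variety of
dimension $m$, and $\pi$ is a proper regular map that is an isomorphism over
$V\setminus\Sing V$.

\begin{definition}[{\cite[Section 2]{CCJ0}}]\label{component}
The \textit{connected components} of the variety $V$ are the images under $\pi$
of the topological components of $V^*$.
\end{definition}

As is stressed in~\cite{CCJ0}, components in this sense may meet one another, so
they need not be topological components of $V$. The next lemma, a version of the
last step in~\cite{CCJ0} and~\cite{Chi}, reduces the theorem to
semialgebraicity.

\begin{lemma}\label{reduction}
Let $M\subset\R^n$ be a compact, connected $C^\infty$ submanifold of dimension
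$m$ that is semialgebraic. Then $M$ is real analytic, its Zariski closure $V$ is
irreducible of dimension $m$, and $M$ is a connected component of $V$.
\end{lemma}

\begin{proof}
Locally $M$ is the graph of a $C^\infty$ semialgebraic map, so it is analytic.
As $M$ is connected, the polynomials vanishing on it form a prime ideal. Thus $V$
is irreducible, and its dimension is $m$.

Choose $x\in M\setminus\Sing V$. The $m$-manifolds $M$ and $V$ coincide near $x$.
Let $C$ be the topological component of $V^*$ containing the single point
$\pi^{-1}(x)$. Then $C\cap\pi^{-1}(M)$ is a closed analytic subset of $C$ with
nonempty interior, so it equals $C$. In particular $C$ is compact. The map
$\pi:C\rightarrow M$ of closed connected $m$-manifolds has the regular value $x$
with exactly one preimage. Its degree modulo $2$ is therefore $1$, and
$\pi(C)=M$.
\end{proof}

\subsection{The ideal at a point}

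Let $M$ be a smooth hypersurface in $\R^{m+1}$. Denote by $\Pol$ the ring of real
polynomials on $\R^{m+1}$, and by $\Pol_d$ the space of those of degree at most
$d$, equipped with any Euclidean norm. For $x\in M$ set
\[
I_x:=\{Q\in\Pol: Q|_M\ \text{vanishes to infinite order at}\ x\}.
\]

\begin{lemma}\label{ideal}
The ideal $I_x$ is either zero or generated by an irreducible polynomial.
\end{lemma}

\begin{proof}
After a rigid motion, $x=0$ and $M$ is near $x$ a graph $(u,h(u))$, $u\in\R^m$.
Sending $Q$ to the Taylor series of $Q(u,h(u))$ is a homomorphism from $\Pol$ to
the integral domain $\R[[u]]$, with kernel $I_x$. Hence $I_x$ is prime. The
homomorphism is injective on $\R[u]$, so $\Pol/I_x$ has transcendence degree at
least $m$, and $I_x$ has height at most $1$. A prime ideal of height $1$ in the
factorial ring $\Pol$ is generated by an irreducible element.
\end{proof}

\section{A local count and its consequence}

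In this section $M$ is a taut hypersurface in $\R^{m+1}$, $m\geq1$.

\begin{proposition}\label{count}
For every $x\in\G$ and $d\geq1$, the codimension of $I_x\cap\Pol_d$ in $\Pol_d$
is at most $(2d+1)^m$.
\end{proposition}

\begin{proof}
Near $x$ choose a smooth orthonormal frame $X_1,\dots,X_m$ of $M$, each $X_i$
lying in one of the principal distributions. Let $H_i(y)$ be the mean curvature
vector at $y$, in $\R^{m+1}$, of the leaf of that distribution through $y$. It is
smooth in $y$ because the distribution is smooth. Put
\[
w_i(y,t):=1+\tfrac14t^2|H_i(y)|^2,\qquad
\gamma_i(y,t):=y+\frac{tX_i(y)+\frac12t^2H_i(y)}{w_i(y,t)}.
\]
This is the usual rational parametrization of the circle or line through $y$ with
velocity $X_i(y)$ and curvature vector $H_i(y)$. By Corollary~\ref{leaves}, for
each $y$ it lies in the leaf, and so in $M$, when $t$ is small.

Let $k:=2d+1$. For a smooth function $f$ on $M$ near $x$, define
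\[
(L_if)(y):=\frac{\partial^k}{\partial t^k}\Big|_{t=0}
\Big(w_i(y,t)^d\,f\big(\gamma_i(y,t)\big)\Big).
\]
The chain rule in graph coordinates shows that $L_i$ is a linear differential
operator with smooth coefficients, and that
\begin{equation}\label{symbol}
L_i=X_i^k+(\text{an operator of order less than}\ k).
\end{equation}
Now let $f=Q|_M$ with $Q\in\Pol_d$. Since $w_i$ and $w_i\gamma_i$ are polynomials
of degree at most $2$ in $t$, the expression $w_i^d\,Q(\gamma_i)$ is a polynomial
of degree at most $2d$ in $t$. Therefore, on a neighborhood of $x$,
\begin{equation}\label{ode}
L_if=0,\qquad 1\leq i\leq m.
\end{equation}

Write $X^a:=X_1^{a_1}\cdots X_m^{a_m}$, and suppose that $Q$ satisfies the $k^m$
linear conditions
\begin{equation}\label{box}
X^af(x)=0,\qquad 0\leq a_1,\dots,a_m<k.
\end{equation}
We claim that $Q\in I_x$, which proves the proposition. Assume inductively that
all derivatives of $f$ of order less than $s$ vanish at $x$, and let $|a|=s$. If
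every $a_i<k$, then $X^af(x)=0$ by~\eqref{box}. Otherwise some $a_i\geq k$; let
$b$ be $a$ with $a_i$ lowered by $k$. By~\eqref{symbol} the operator
$X^a-X^bL_i$ has order less than $s$, so that
\[
X^af(x)=X^bL_if(x)=0
\]
by~\eqref{ode}. Since the $X_i$ form a frame, all derivatives of $f$ of order $s$
vanish at $x$. The claim follows.
\end{proof}

\begin{corollary}\label{bounded}
There is a $d$ such that, for every $x\in M$, the ideal $I_x$ is generated by an
irreducible polynomial of degree at most $d$.
\end{corollary}

\begin{proof}
Choose $d$ so large that $\dim(\Pol_d)=\binom{d+m+1}{m+1}>(2d+1)^m$. Given
$x\in M$, take points $x_j\in\G$ converging to $x$. Proposition~\ref{count}
provides $Q_j\in I_{x_j}\cap\Pol_d$ of norm $1$. A subsequence converges to some
$Q\neq0$ in $\Pol_d$, and $Q\in I_x$ because each derivative of $Q|_M$ at $x$
depends continuously on the pair $(Q,x)$. Now apply Lemma~\ref{ideal}.
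\end{proof}

\section{The proof}

\begin{theorem}\label{main}
Let $M\subset\R^n$ be a taut submanifold of dimension $m$. Then $M$ is
semialgebraic and real analytic, and it is a connected component of an
irreducible real algebraic variety $V\subset\R^n$ of dimension $m$. If $M$ is a
hypersurface, then $V$ is the zero set of an irreducible polynomial of degree at
most $2^mm!$.
\end{theorem}

\begin{proof}
The case of a point is trivial, so let $m\geq1$. By Lemma~\ref{reduction}, the
first assertion follows once $M$ is known to be semialgebraic. We begin with the
case of a hypersurface.

\vspace{2mm}

\noindent{\bf Step 1.} \textit{The ideal $I_x$ does not depend on $x$.}

\vspace{2mm}

By Corollary~\ref{bounded}, among the generators of the ideals $I_x$ there is
one, say $P$, of largest degree $r$. The set
\[
A:=\{x\in M:P\in I_x\}
\]
is nonempty and closed. For $x\in A$ we have $I_x=(P)$, since $P$ is irreducible,
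and hence $I_x\cap\Pol_r=\R P$. As $M$ is connected, it suffices to show that $A$
is open.

Let $x\in A$, and let $\varphi:B\rightarrow M$ be a local parametrization by a
ball $B\subset\R^m$, with $\varphi(0)=x$. For $y\in B$ and a multi-index
$\alpha$, consider the linear functional
\[
T_\alpha(y):\Pol_r\rightarrow\R,\qquad
T_\alpha(y)Q:=\partial^\alpha(Q\circ\varphi)(y).
\]
The common kernel of all the $T_\alpha(0)$ is the line $\R P$. Since $\Pol_r$ has
finite dimension, finitely many of them already cut out this line. After
shrinking $B$, the same finitely many $T_\alpha(y)$ have a common kernel $K_y$ of
dimension at most $1$ for all $y\in B$. But $K_y$ contains
$I_{\varphi(y)}\cap\Pol_r$, which is nonzero by the maximality of $r$. Thus
\[
K_y=I_{\varphi(y)}\cap\Pol_r
\]
is a line for every $y$. Being the kernel of a smooth matrix of constant rank, it
is spanned by a polynomial $P_y$ of norm $1$ that depends smoothly on $y$.

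We have $T_\alpha(y)P_y=0$ for \textit{all} $\alpha$ and $y$. Differentiating
with respect to $y_j$ gives
\[
T_\alpha(y)\frac{\partial P_y}{\partial y_j}=-T_{\alpha'}(y)P_y=0,
\]
where $\alpha'$ is $\alpha$ with its $j$th entry raised by $1$. So
$\partial P_y/\partial y_j$ lies in $K_y=\R P_y$. It is also orthogonal to $P_y$,
which has constant norm, and hence it is zero. Therefore $K_y=K_0=\R P$ on $B$.
This means that $\varphi(B)\subset A$, as required.

\vspace{2mm}

\noindent{\bf Step 2.} \textit{The theorem holds for hypersurfaces.}

\vspace{2mm}

By Step 1, $P$ generates every $I_x$. Hence it generates the ideal of polynomials
vanishing on $M$, and the Zariski closure of $M$ is $V=\{P=0\}$. The set
\[
V':=\{p\in V:\nabla P(p)\neq0\}
\]
is a semialgebraic $m$-manifold. The subset $M\cap V'$ is open in $V'$, since the
dimensions agree, and closed in $V'$, since $M$ is compact. It is thus a union of
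topological components of $V'$, and so is semialgebraic. It is also dense in $M$.
Indeed, if $\nabla P$ vanished on a neighborhood of $x$ in $M$, then the partial
derivatives of $P$ would lie in $I_x=(P)$, which is impossible for reasons of
degree. Hence $M$, the closure of $M\cap V'$, is semialgebraic.

Moreover, Proposition~\ref{count} gives, for all $d\geq r$,
\[
(2d+1)^m\geq\dim(\Pol_d)-\dim(\Pol_{d-r})=\frac{r\,d^m}{m!}+O(d^{m-1}).
\]
Letting $d\rightarrow\infty$, we obtain $r\leq2^mm!$.

\vspace{2mm}

\noindent{\bf Step 3.} \textit{The theorem holds in higher codimension.}

\vspace{2mm}

Let $M$ have codimension at least $2$. Choose $\epsilon>0$ smaller than the
radius of a tubular neighborhood of $M$, and so small that
Theorem~\ref{pinkall}(a) applies. Then $M_\epsilon$ is a connected taut
hypersurface, which is semialgebraic by Step 2. The open tube
\[
W:=\{p:\dist(p,M)<\epsilon\}
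\]
is a topological component of $\R^n\setminus M_\epsilon$, so it is semialgebraic
too. Finally,
\begin{equation}\label{core}
M=\{p\in W:\text{the open ball of radius $\epsilon$ about $p$ lies in $W$}\}.
\end{equation}
Indeed, the points of $M$ have this property. Any other point of $W$ has the form
$x+s\xi$, with $\xi$ a unit normal at $x\in M$ and $0<s<\epsilon$, and it lies at
distance $\epsilon-s$ from $x+\epsilon\xi\notin W$. Since~\eqref{core} is a first
order description of $M$ in terms of $W$, the submanifold $M$ is semialgebraic.
\end{proof}

\end{document}
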